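\documentclass[11pt]{article}
\usepackage[textwidth=15.2cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Off-shell KLT relations to all orders in light-cone gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\centerline{\bf Abstract}
\vskip .4cm
\noindent
The three- and four-point vertices of light-cone gravity can be brought to Kawai-Lewellen-Tye (KLT) form by a field redefinition. We extend this result to all orders and all helicities. Every vertex of the shifted action is bilinear in products of off-shell Yang-Mills MHV vertices, with a kernel that is independent of helicity and free of propagator poles. For MHV vertices it is the KLT kernel. We also prove that non-MHV vertices are unavoidable: no action for the two graviton helicities, with MHV vertices alone, reproduces five-graviton scattering if its vertices are polynomial in $\bar p,p_+$ and rational in $p,p_-$.

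\section{Introduction}

Tree-level graviton amplitudes $M_n$ are bilinear in the color-ordered amplitudes $A_n$ of Yang-Mills theory. The field theory form of these KLT relations is~\cite{KLT,proof}
\begin{equation}
\label{klt}
\begin{split}
M_n&=\gamma\sum_{\sigma,\rho}A_n(1,\sigma,n-1,n)\;S[\sigma|\rho]\;A_n(1,\rho,n,n-1)\ ,\\
S[\sigma|\rho]&=\prod_{i=2}^{n-2}\Big(s_{1i}+\sum_{j\prec i}s_{ij}\Big)\ .
\end{split}
\end{equation}
Here $\sigma,\rho$ are orderings of $2,\ldots,n-2$, the symbol $j\prec i$ means that $j$ precedes $i$ in both, and $\gamma$ is a normalization constant.

Ananth and Theisen~\cite{AT} showed that, after a field redefinition, the cubic and quartic vertices of the light-cone Einstein-Hilbert action satisfy (\ref{klt}) off-shell. Both vertices are maximally helicity violating (MHV), that is, they have two legs of negative helicity. They asked whether the factorization persists at higher orders, where gravity has non-MHV vertices and the MHV Lagrangian of Yang-Mills theory has none. Higher light-cone vertices have since been studied~\cite{higher}, but to our knowledge the question has remained open.

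A closely related problem is to find MHV rules for gravity. Several off-shell continuations of the four-graviton amplitude were tried in~\cite{early} and failed at five points. The recursive construction of~\cite{bohr} succeeds there, but it is not derived from an action and it fails from twelve points on~\cite{BEF}. The missing term at twelve points was computed in~\cite{CR}.

All-order double-copy actions are known by another route. One rewrites Yang-Mills theory with auxiliary fields, so that color-kinematics duality is manifest, and then squares it~\cite{square}. Closed-form examples were recently given in~\cite{GM}. Those actions contain towers of additional fields.

In this letter we stay with the Einstein-Hilbert action and its two physical fields, and answer the question of~\cite{AT} in two parts. In section 3 we show that a field redefinition brings \emph{every} vertex to the bilinear form (\ref{main}), which for MHV vertices is exactly (\ref{klt}). In section 4 we show that no redefinition of the same class leaves only MHV vertices. The on-shell relations (\ref{klt}), proved within field theory in~\cite{proof}, are an input to our argument. The results concern the off-shell action.

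\section{Yang-Mills}

To a momentum $P$ with light-cone components $(p_+,p_-,p,\bar p)$, on-shell or not, we assign
\begin{equation}
\beta=p_-\ ,\qquad z=\frac{p}{\beta}\ ,\qquad w=\frac{\bar p}{\beta}\ ,\qquad
\lambda=(\beta,p)\ ,\qquad s(P)=\beta p_+-p\bar p\ .
\end{equation}
The mass shell is $s(P)=0$. The spinor products are
\begin{equation}
\ab{ij}=p_i\beta_j-p_j\beta_i\ ,\qquad [ij]=w_i-w_j\ ,\qquad s_{ij}=\ab{ij}[ij]\ .
\end{equation}
With this normalization, explained in appendix A, $\lambda$ is additive and is conserved at every vertex. We write $\ab{i+j,k}=\ab{ik}+\ab{jk}$, and $s_I=s(\sum_{i\in I}P_i)$ for a set of legs $I$. The numbers of legs of positive and negative helicity are $n_\pm$.

A field redefinition takes light-cone Yang-Mills theory to an action whose only vertices are the off-shell Parke-Taylor expressions~\cite{CSW,MHVL}
\begin{equation}
\label{PT}
\mathcal A(1,\ldots,n)=\frac{\ab{kl}^4}{\ab{12}\ab{23}\cdots\ab{n1}}\ ,
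\end{equation}
where $k,l$ are the two legs of negative helicity. Up to a constant, which we absorb in $\gamma$, the tree amplitudes are therefore
\begin{equation}
\label{csw}
A_n=\sum_\Gamma\frac{N_\Gamma}{D_\Gamma}\ ,\qquad
N_\Gamma=\prod_{\rm vertices}\mathcal A\ ,\qquad D_\Gamma=\prod_{\rm internal\ lines}s_I\ .
\end{equation}
The sum runs over planar trees with $n_--1$ vertices and the given ordering of legs. We set $N_\Gamma=0$ if no choice of internal helicities makes all vertices MHV.

The vertices (\ref{PT}) depend only on the $\lambda_i$, and so are fixed by their on-shell values. This observation was used by P.~Mansfield~\cite{MHVL} to identify them. Gravity vertices also depend on the $w_i$, and we shall need a condition that replaces holomorphy.

\section{Gravity in light-cone gauge}

We call a function of the momenta \emph{admissible} if it is polynomial in the $\bar p_i,p_{i+}$, with coefficients rational in the $\lambda_i$. An action, or a field redefinition $h=C+\ldots$, $\bar h=\bar C+\ldots$, is admissible if all its kernels are. Denominators such as $\beta_i$ and $\ab{ij}$, which occur in~\cite{AT,MHVL}, are allowed. Propagators $1/s_I$ are not. Actions and redefinitions are formal power series in the fields. Identities between kernels are identities between rational functions, with $p$ and $\bar p$ independent and the $\lambda_i$ generic.

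After the constraints are solved, the Einstein-Hilbert action depends on two fields $h,\bar h$ of helicity $\pm2$. The only inverse derivative in it is $1/\partial_-$~\cite{lc,AT}, so it is admissible. We write it as
\begin{equation}
\label{action}
\mathcal S=-\int\bar h(-P)\,s(P)\,h(P)+\sum_{n\geq3}\ \sum_{n_++n_-=n}\frac{1}{n_+!\,n_-!}\int\delta^{(4)}\Big(\sum_i P_i\Big)\,V_n\;h^{n_+}\bar h^{n_-}\ .
\end{equation}
Its tree amplitudes are the on-shell values of
\begin{equation}
\label{trees}
M_n=V_n+\sum_T\frac{\prod_{v\in T}V_v}{D_T}\ ,
\end{equation}
where $T$ runs over exchange diagrams, that is, trees with at least two vertices. For generic $\lambda_i$ the amplitudes with $n_-\leq1$ vanish. This includes $(+,+,-)$, since three-point kinematics then forces $[ij]=0$.

\subsection{The field redefinitions}

We use two standard properties of field redefinitions~\cite{redef}, and first check that they hold in the admissible class.

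First, an admissible redefinition preserves the tree amplitudes. Consider the perturbative solution generated by $n-1$ on-shell plane waves. The amplitude $M_n$ is the residue of its multilinear term at $s(P_1+\ldots+P_{n-1})=0$. The redefinition changes this term by admissible kernels multiplied by terms that each involve fewer waves. None of these factors has that pole.

Second, an admissible $n$-point vertex that vanishes on-shell can be removed without changing any other term of order $n$ or lower. Indeed, the $s(P_i)$ are linear forms in $\bar p_i,p_{i+}$ over the field of rational functions of the $\lambda_i$. A polynomial that vanishes on their common kernel is thus of the form $\sum_i s(P_i)G_i$, with $G_i$ admissible. The corresponding term in the action is
\begin{equation}
\int s(P)\,\big[\bar h(-P)F(P)+\bar F(-P)h(P)\big]\ ,
\end{equation}
with $F,\bar F$ admissible and of order $n-1$ in the fields. The shift $h\to h+F$, $\bar h\to\bar h+\bar F$ cancels it against the variation of the kinetic term. All its other effects are of order $n+1$ or higher.

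We are therefore free to choose the off-shell continuation of each vertex in turn. To make this choice, fix the $\lambda_i$ and define
\begin{equation}
W_n=\Big\{w\in\mathbb C^n:\ \sum_i\beta_iw_i=0\Big\}\Big/\,\mathbb C\,(1,\ldots,1)\ ,\qquad (w,w')=\sum_i\beta_iw_iw_i'\ .
\end{equation}
This space has dimension $n-2$, and the bilinear form is well defined on it because $\sum_i\beta_i=0$. Momentum conservation places both $w=(w_i)$ and $z=(z_i)$ in $W_n$. On-shell $p_{i+}=\beta_iz_iw_i$, and conservation of $p_+$ becomes $(z,w)=0$. Amplitudes depend on the $w_i$ only through the $[ij]$, so they are functions on the hyperplane
\begin{equation}
E_n=z^\perp\subset W_n\ .
\end{equation}
The orthogonal projection onto $E_n$ is\footnote{Shifts of anti-holomorphic spinors were used to define gravitational MHV diagrams in~\cite{bohr,NT}, following~\cite{risager}. The shift (\ref{hat}) involves only the legs of the vertex itself and treats them all alike.}
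\begin{equation}
\label{hat}
\hat w=w-z\,\frac{(z,w)}{(z,z)}\ ,\qquad
\widehat{[ij]}=[ij]-(z_i-z_j)\,\frac{\sum_kp_k\bar p_k/\beta_k}{\sum_k\beta_kz_k^2}\ .
\end{equation}
We call a vertex \emph{normal} if it is a polynomial in $\hat w\in E_n$ with coefficients rational in the $\lambda_i$. A normal vertex is independent of the $p_{i+}$ and is determined by its on-shell value. The Yang-Mills vertices (\ref{PT}) are normal.

All the vertices of (\ref{action}) can be made normal. Suppose this has been done for fewer than $n$ legs. The on-shell value of $V_n$ is polynomial in the $w_i$, by admissibility. By (\ref{trees}) it is invariant under a common translation of the $w_i$, because $M_n$, the propagators and the lower vertices are. It is therefore a polynomial on $E_n$. Evaluating this polynomial at $\hat w$ gives a normal vertex, which is Bose symmetric because (\ref{hat}) commutes with permutations of the legs. It agrees with $V_n$ on-shell, so the difference can be removed. The shift used at this step is of order $n-1$, and the successive shifts compose to a well-defined admissible redefinition $(h,\bar h)\to(C,\bar C)$.

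For the rest of this section $V_n$ denotes the resulting normal vertices. We now determine them without having to carry out the shifts.

\subsection{Exchange diagrams}

Since the vertices are rational in the $\lambda_i$, it is enough to find them at generic points of the region
\begin{equation}
\label{region}
\lambda_i\ \text{real}\ ,\qquad \beta_1,\ldots,\beta_{n-1}>0\ .
\end{equation}
There the form $(\cdot,\cdot)$ is positive definite on real vectors, as one sees by choosing the representative with $w_n=0$.

Let $T$ be a tree with $r\geq1$ internal lines. Momentum conservation assigns values of $\beta$, $z$ and $w$ to each line. A vector $w\in W_n$ thus gives a vector $w_v$ in the space $W_v$ built from the legs of each vertex $v$. An internal line has the same $w$ and opposite $\beta$ at its two ends, so it cancels in the sum over vertices:
\begin{equation}
\label{iso}
(w,w')=\sum_v(w_v,w'_v)\ .
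\end{equation}
It follows that the map $W_n\to\bigoplus_vW_v$ is injective. If $v$ has $n_v$ legs then $\sum_v(n_v-2)=n-2$, so the map is an isometric isomorphism.\footnote{This is the orthogonality of Jacobi coordinates for the Galilean kinematics of the light-cone frame~\cite{suss}.} Under it $z=\sum_vz_v$, with every $z_v$ non-zero for generic $\lambda_i$. Hence we have the orthogonal decomposition
\begin{equation}
\label{split}
E_n=\Big(\bigoplus_vE_v\Big)\oplus U_T\ ,\qquad
U_T=\Big\{\sum_va_vz_v:\ \sum_va_v(z_v,z_v)=0\Big\}\ ,
\end{equation}
where $E_v=z_v^\perp\subset W_v$ and $\dim U_T=r$.

A normal vertex at $v$ depends only on the component of $w$ in $E_v$. Now take an internal line, and let $I$ be the set of external legs on one side of it. With those legs on-shell,
\begin{equation}
s_I=\beta_I\Big(\sum_{i\in I}\beta_iz_iw_i-\beta_Iz_Iw_I\Big)=\beta_I\sum_{v\ \text{on that side}}(z_v,w_v)\ .
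\end{equation}
This depends only on the component of $w$ in $U_T$. The $r$ forms $s_I$ are linear coordinates on $U_T$: if they all vanish then, working inwards from the ends of the tree, so do all the $(z_v,w_v)$.

Following~\cite{GPZ}, call a function on $E_n$ \emph{polar} if it has the form
\begin{equation}
\label{polar}
\frac{q(\ell_1,\ldots,\ell_k)}{L_1^{m_1}\cdots L_r^{m_r}}\ ,\qquad r\geq1\ ,\quad m_a\geq1\ ,
\end{equation}
where $q$ is a polynomial, the $L_a$ are independent linear forms, and the linear forms $\ell_b$ are orthogonal to all the $L_a$. We have shown that \emph{every exchange diagram built from normal vertices is polar}, with simple poles.

\subsection{The shifted action to all orders}

Equation (\ref{trees}) now splits $M_n$ into a polynomial $V_n$ and a sum of polar terms. The polynomial can be extracted by a Gaussian integral. Let $d\mu(\xi)$ be the measure of unit mass proportional to $e^{-(\xi,\xi^*)}d^{2(n-3)}\xi$ on the complex space $E_n$. For every polynomial $q$ on $E_n$ and every $w\in W_n$, Bargmann's reproducing formula~\cite{barg} gives
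\begin{equation}
\int_{E_n}d\mu(\xi)\;e^{(w,\xi^*)}\,q(\xi)=q(\hat w)\ .
\end{equation}
For an exchange diagram the same integral converges absolutely, because a simple pole is integrable in the complex plane. It factorizes according to (\ref{split}). In the factor belonging to $U_T$, substitute $\xi\to e^{i\theta}\xi$ and average over $\theta$. The integrand then contains
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\;e^{-ir\theta}\exp\big(e^{-i\theta}(w,\xi^*)\big)=0\ .
\end{equation}
All exchange diagrams drop out, and (\ref{klt}) gives the off-shell vertex in the region (\ref{region}) as
\begin{equation}
\label{gauss}
V_n(\lambda,w)=\gamma\int_{E_n}d\mu(\xi)\;e^{(w,\xi^*)}\Big[\sum_{\sigma,\rho}A_n(1,\sigma,n-1,n)\,S[\sigma|\rho]\,A_n(1,\rho,n,n-1)\Big](\lambda,\xi)\ .
\end{equation}

To display the Yang-Mills vertices we want to insert (\ref{csw}). Individual terms may then have double poles, so we use an algebraic form of the same projection. Guo, Paycha and Zhang proved that, for a given positive-definite inner product, the space of meromorphic germs with linear poles is the direct sum of the holomorphic germs and the span of the polar germs~\cite{GPZ}. In particular, a rational function $f$ whose denominator is a product of linear forms equals a \emph{unique} polynomial $\Pi f$ plus a sum of terms (\ref{polar}). The map $\Pi$ is linear and preserves the degree of homogeneity.

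One computes $\Pi f$ in finitely many steps. Use partial fractions to make the linear forms in each denominator independent. Expand the numerator in these forms and in forms orthogonal to them. Discard the polar terms, cancel a factor in each remaining term, and repeat. For example $\Pi(\ell/L)=(\ell,L)/(L,L)$. Every step is rational in the $\lambda_i$.

By section 3.2, $V_n=(\Pi M_n)(\hat w)$. The numerators $N_\Gamma$ do not depend on $w$ and pass through $\Pi$. This establishes our first result.

\medskip\noindent
\emph{An admissible field redefinition brings the light-cone Einstein-Hilbert action to the form (\ref{action}), in fields $C,\bar C$, with the off-shell vertices}
\begin{equation}
\label{main}
V_n=\gamma\sum_{\sigma,\rho}\ \sum_{\Gamma,\Gamma'}N_\Gamma\;K(\Gamma|\Gamma')\;N_{\Gamma'}\ ,\qquad
K(\Gamma|\Gamma')=\Pi\bigg[\frac{S[\sigma|\rho]}{D_\Gamma D_{\Gamma'}}\bigg](\hat w)\ ,
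\end{equation}
\emph{for all $n$ and all helicities. Here $\Gamma$ and $\Gamma'$ are planar trees with $n_--1$ vertices and orderings $(1,\sigma,n-1,n)$ and $(1,\rho,n,n-1)$. This is the only action with normal vertices and this kinetic term that has the tree amplitudes of gravity.}
\medskip

The kernel $K$ depends on the two trees but not on how helicities are assigned to their legs. It is a homogeneous polynomial in $\hat w$ of degree $(n-3)-2(n_--2)=n_+-n_-+1$, and it vanishes if this number is negative. The action thus contains only vertices with
\begin{equation}
2\leq n_-\leq n_++1\ .
\end{equation}
Its Feynman rules reproduce every tree amplitude, including those with twelve or more legs. The same prescription applied to Yang-Mills theory returns the MHV Lagrangian, since every term of (\ref{csw}) that contains a propagator is polar.

For $n_-=2$ both trees consist of one vertex, and (\ref{main}) becomes
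\begin{equation}
\label{mhv}
V_n^{\rm MHV}=\gamma\sum_{\sigma,\rho}\mathcal A(1,\sigma,n-1,n)\;\prod_{i=2}^{n-2}\Big(\hat s_{1i}+\sum_{j\prec i}\hat s_{ij}\Big)\;\mathcal A(1,\rho,n,n-1)\ ,
\end{equation}
with $\hat s_{ij}=\ab{ij}\widehat{[ij]}$. This is the KLT relation between off-shell vertices at every multiplicity. Since $\hat w\in E_n$, the right-hand side is Bose symmetric and independent of which three legs are singled out.

One may also drop the hats in (\ref{mhv}) and symmetrize over legs of equal helicity. To see this, repeat the induction of section 3.1 with that continuation. If all lower vertices have $n_-\geq2$, every exchange diagram has $n_-\geq3$. The $n$-point vertices with $n_-\leq1$ then vanish on-shell and can be removed, while those with $n_-=2$ equal $M_n$ on-shell and can be given any admissible continuation. At three and four points the unhatted choice gives the vertices of~\cite{AT},
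\begin{equation}
\label{V34}
V_3(1^-,2^-,3^+)=\ab{12}^2\ ,\qquad
V_4(1^-,2^-,3^+,4^+)=\frac{\ab{12}^7\,[12]}{\ab{13}\ab{14}\ab{23}\ab{24}\ab{34}^2}\ .
\end{equation}
The hats are needed for the formula (\ref{main}) for the non-MHV vertices.

\section{The five-point non-MHV vertex}

The non-MHV vertices depend on the off-shell continuation of the MHV vertices. One might hope that a better continuation removes them, leaving a vertex-by-vertex square of the Yang-Mills action. We now prove that this is impossible.

\medskip\noindent
\emph{Consider any admissible action of the form (\ref{action}) whose only cubic vertex is of type $(-,-,+)$. If it has the three-, four- and five-point tree amplitudes of gravity, then its $(-,-,-,+,+)$ vertex is non-zero.}
\medskip

The vertices may depend on $p_+$ and may have arbitrary poles in the $\lambda_i$.

\subsection{The contact term}

Grade the vertices by their total degree in $\bar p_i,p_{i+}$, indicated by a superscript. The three-point amplitude fixes $V_3^{(0)}=\ab{12}^2$. By conservation of $\lambda$ this equals $\ab{ij}^2$ for any two of the three legs. The amplitude $(-,-,+,+)$ has no exchange diagrams. Hence $V_4^{(0)}=0$, and $V_4^{(1)}$ agrees on-shell with (\ref{V34}).

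Consider $M_5(1^-,2^-,3^-,4^+,5^+)$, which has degree zero. There is one exchange diagram for each of the nine pairs $ij\neq45$, with $i$ and $j$ meeting at the cubic vertex. The degree-zero part of (\ref{trees}) is
\begin{equation}
\label{five}
M_5=V_5^{(0)}+\sum_{ij\neq45}\frac{\ab{ij}^2}{s_{ij}}\;V_4^{(1)}\ .
\end{equation}
Let $(a,b,c)$ be a cyclic permutation of $(1,2,3)$, let $\{m,m'\}=\{4,5\}$, and define
\begin{equation}
g(a,b;m')=\frac{\ab{ab}^6}{\ab{a+b,m'}^2\,\ab{a,b+m'}\,\ab{b,a+m'}\,\ab{am'}\,\ab{bm'}}\ .
\end{equation}

In the channel $ij$, the vertex $V_4^{(1)}$ is a linear form in the $w$'s of its three external legs. Its value is known on the hyperplane where the fourth leg is on-shell. Two linear forms that agree there differ by a multiple of the equation of the hyperplane, so
\begin{equation}
V_4^{(1)}=R_{ij}+s_{ij}\,f_{ij}\ .
\end{equation}
Here $R_{ij}$ is a fixed linear form with the correct on-shell value, and $f_{ij}$ is a rational function of the three spinors \emph{other than} $\lambda_i,\lambda_j$. From (\ref{V34}) we take $R_{cm}=\ab{ab}[ab]\,g(a,b;m')$. In the channel $ab$ we use the on-shell equality of the invariants of the two negative and the two positive legs, and take $R_{ab}$ proportional to $[45]$.

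Since $V_5^{(0)}$ is independent of $w$, we may evaluate (\ref{five}) at any on-shell point. We choose
\begin{equation}
\label{point}
w_1=\ab{23}\ ,\qquad w_2=\ab{31}\ ,\qquad w_3=\ab{12}\ ,\qquad w_4=w_5=0\ ,
\end{equation}
which is the direction of Risager's shift~\cite{risager}. It obeys $\sum_iw_i\lambda_i=0$ by the Schouten identity. At this point
\begin{equation}
[cm]=\ab{ab}\ ,\qquad [ab]=\ab{c4}+\ab{c5}\ ,\qquad [45]=0\ .
\end{equation}
Each Yang-Mills factor in (\ref{klt}) is proportional to $[45]^4$ divided by a cyclic product of square brackets, so $M_5=0$. The $R_{ab}$ vanish too, and we obtain
\begin{equation}
\label{contact}
-V_5^{(0)}=\sum_{c,m}\ab{cm}\big(\ab{c4}+\ab{c5}\big)\,g(a,b;m')+\sum_{ij\neq45}\ab{ij}^2f_{ij}\ .
\end{equation}

As an illustration, take the off-shell vertices (\ref{V34}). Then $f_{cm}=0$. In the channel $ab$ the internal leg $P=P_a+P_b$ has $[Pc]=\ab{ab}(\beta_4+\beta_5)/(\beta_a+\beta_b)$ at the point (\ref{point}). The non-MHV quintic vertex that accompanies the action of~\cite{AT} is therefore, up to removable terms,
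\begin{equation}
\begin{split}
V_5=&-\sum_{c,m}\ab{cm}\ab{c,4+5}\,g(a,b;m')\\
&-\sum_c\frac{\beta_4+\beta_5}{\beta_a+\beta_b}\;\frac{\ab{ab}^2\,\ab{c,4+5}^6}{\ab{a+b,4}\ab{a+b,5}\ab{c4}\ab{c5}\ab{45}^2}\ .
\end{split}
\end{equation}

\subsection{The obstruction}

The terms $\ab{cm}^2g(a,b;m')$ in (\ref{contact}) can be absorbed in $f_{cm}$. If $V_5$ vanished, there would thus be rational functions $f_{ij}$, each depending only on the other three spinors, such that
\begin{equation}
\label{claim}
\sum_{c,m}T_{cm}+\sum_{ij\neq45}\ab{ij}^2f_{ij}=0\ ,\qquad T_{cm}=\ab{c4}\ab{c5}\,g(a,b;m')\ ,
\end{equation}
whenever $\sum_i\lambda_i=0$. We construct a linear functional that annihilates the second sum but not the first.

Choose a basis $e,e'$ of spinors with $\ab{e\,e'}=1$, and in this basis set
\begin{equation}
\label{family}
\begin{gathered}
\lambda_1=(x,\,y)\ ,\qquad \lambda_4=(-x,\,2t-y)\ ,\\
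\lambda_2=(1,\,u-v)\ ,\qquad\lambda_3=(1,\,u+v)\ ,\qquad\lambda_5=(-2,\,-2u-2t)\ .
\end{gathered}
\end{equation}
We shall expand around $t=0$, where $\lambda_1+\lambda_4$ vanishes.

We first check that the unknown functions can be restricted to this family. At $t=0$ the triple $(\lambda_1,\lambda_2,\lambda_3)$ takes generic values as the basis and the parameters vary. Indeed, given the triple, one may take $v=\ab{23}/2$, $e'=(\lambda_3-\lambda_2)/\ab{23}$ and $e=(\lambda_2+\lambda_3)/2-ue'$. The same is then true of any triple made of one of $\lambda_1,\lambda_4$ and two of $\lambda_2,\lambda_3,\lambda_5$. For a generic basis, therefore,
\begin{equation}
\label{regular}
f_{12}\,,\ f_{13}\,,\ f_{15}\,,\ f_{24}\,,\ f_{34}\qquad\text{and}\qquad T_{15}\,,\ T_{24}\,,\ T_{34}
\end{equation}
are regular at $t=0$. When $t$ also varies, the triple $(\lambda_1,\lambda_4,\lambda_k)$ is generic for each $k=2,3,5$: the product $\ab{k,1+4}$ fixes $t$, the sum $\lambda_1+\lambda_4$ then fixes $e'$, and $\lambda_k$ fixes $e$. So $f_{35}$, $f_{25}$ and $f_{23}$ restrict to rational functions on the family. The remaining $T_{cm}$ are computed below and are finite for generic parameters. Equation (\ref{claim}) then shows that $f_{14}$ is finite as well.

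Fix a generic basis and a generic $x\neq0$, and expand in Laurent series in $t$. Define
\begin{equation}
\label{functional}
\mathcal R[F]=\Big(\mathop{\rm Res}_{t=0}\ \mathcal O\,\partial_yF\Big)\Big|_{v=0}\ ,\qquad
\mathcal O=12\,\partial_u^2+8t\,\partial_u^3+t^2\big(\partial_u^4-\partial_v^4\big)\ .
\end{equation}
The terms containing the functions (\ref{regular}) have no pole in $t$ and give zero. The term $\ab{14}^2f_{14}=4x^2t^2f_{14}(\lambda_2,\lambda_3,\lambda_5)$ is independent of $y$ and also gives zero. The three remaining unknown terms, for $ij=23,25,35$, have the forms
\begin{equation}
v^2\phi_1(u)\ ,\qquad (v+t)^2\phi_2(u+v)\ ,\qquad (v-t)^2\phi_3(u-v)\ .
\end{equation}
The $\phi_k$ also depend on $y$ and $t$, and may have poles of any order in $t$. Their Laurent coefficients are regular at $v=0$ for generic $u$. The operator $\mathcal O$ clearly annihilates the first form at $v=0$. For the second, the value at $v=0$ is $t^2\phi_2(u)$ and
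\begin{equation}
\partial_v^4\big[(v+t)^2\phi_2(u+v)\big]_{v=0}=12\,\phi_2''+8t\,\phi_2'''+t^2\phi_2''''\ ,
\end{equation}
so the $u$- and $v$-derivatives in $\mathcal O$ cancel. The third follows from $v\to-v$. Thus $\mathcal R$ annihilates the whole second sum in (\ref{claim}).

It remains to evaluate $\mathcal R$ on $T_{14}$, $T_{25}$ and $T_{35}$. With $Y=\ab{13}=x(u+v)-y$, the products we need are
\begin{equation}
\begin{gathered}
\ab{14}=2xt\ ,\qquad\ab{15}=2(y-xu-xt)\ ,\qquad\ab{23}=2v\ ,\qquad\ab{24}=Y-2xv+2t\ ,\\
\ab{25}=-2(v+t)\ ,\qquad\ab{34}=Y+2t\ ,\qquad\ab{35}=2(v-t)\ .
\end{gathered}
\end{equation}
They give
\begin{equation}
T_{14}=-\frac{x\,(y-xu-xt)\,v^6}{t^3\,(v^2-t^2)}\ ,\qquad
\partial_yT_{14}=-x\Big(\frac{v^4}{t^3}+\frac{v^2}{t}\Big)+O(t)\ .
\end{equation}
Only the term $-t^2\partial_v^4$ in $\mathcal O$ contributes, and $\mathcal R[T_{14}]=24x$. Next,
\begin{equation}
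\begin{split}
T_{25}&=-\frac{(v+t)\,(Y-2xv+2t)\,Y^6}{2xt^2\,(Y+2t+2xt)^2\,(Y+2xt)\,(Y+2t)}\\
&=-\frac{v\,(Y-2xv)\,Y^2}{2xt^2}-\frac{Y^3+v\,Q}{2xt}+O(t^0)\ ,
\end{split}
\end{equation}
where $Q=2(1-x)Y^2-6(1+x)Y(Y-2xv)$. There is no triple pole, so $v$-derivatives do not contribute to the residue, and the terms proportional to $v$ drop out. What is left is
\begin{equation}
\mathcal R[T_{25}]=12\,\partial_u^2\,\partial_y\Big(-\frac{Y^3}{2x}\Big)=36x\ .
\end{equation}
The term $T_{35}$ is obtained from $T_{25}$ by $v\to-v$ and gives the same. Applying $\mathcal R$ to the left-hand side of (\ref{claim}) therefore yields
\begin{equation}
24x+36x+36x=96x\neq0\ .
\end{equation}
Hence (\ref{claim}) has no solution and $V_5$ cannot vanish. Since admissible redefinitions preserve the amplitudes, none of them takes the Einstein-Hilbert action to an action with MHV vertices alone.

\vskip 0.4cm
\begin{center}
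* ~ * ~ *
\end{center}

The KLT structure thus extends to the entire light-cone action, in the form (\ref{main}), and the terms containing several Yang-Mills vertices cannot all be dispensed with. The five-point failure seen in~\cite{early} is shared by every admissible continuation. There is no conflict with the five-point result of~\cite{bohr}. In our notation that prescription sets $f_{cm}=-\ab{c,4+5}\,g(a,b;m')/\ab{cm}$. This depends separately on $\lambda_c$ and $\lambda_m$, which are not legs of the quartic vertex, so it cannot come from a term in the action.

The obstruction does not apply to vertices with poles in $\bar p$ or $p_+$. Nor does it apply to formulations with more fields, such as those of~\cite{square,GM} or the twistor action of~\cite{sharma}. We have determined the shifted vertices explicitly, but the redefinition leading to them only recursively. The projection (\ref{hat}) introduces holomorphic denominators of the type $(z,z)$, which cancel in amplitudes.

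All our statements are classical. As in Yang-Mills theory~\cite{loops}, the denominators in the redefinition can vanish inside loop integrals, and both the Jacobian and the invariance of the amplitudes would have to be re-examined there.

\appendix
\section{Conventions and notation}

The metric is $(-,+,+,+)$, and
\begin{equation}
p_\pm=\frac{p_0\pm p_3}{\sqrt2}\ ,\qquad p=\frac{p_1+ip_2}{\sqrt2}\ ,\qquad\bar p=\frac{p_1-ip_2}{\sqrt2}\ ,
\end{equation}
where the subscripts on the right are Lorentz indices. Thus $s(P)=-P^2/2$. All momenta are outgoing. For on-shell legs $s_I=\sum_{i<j\in I}s_{ij}$.

Our spinors $\lambda=(\beta,p)$ and $\tilde\lambda=(1,w)$ differ from those of~\cite{AT} by constants and by the factors $\beta^{1/2}$ and $\beta^{-1/2}$. Correspondingly, the fields of~\cite{AT} are $\beta^{-2}h$ and $\beta^{2}\bar h$ in terms of ours. This rescaling preserves the kinetic term and admissibility.

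Constant rescalings of $h$, $\bar h$ and the action are used to remove $\kappa$ and the numerical factors. The kinetic term is then as in (\ref{action}), and the cubic vertices of the unshifted action are
\begin{equation}
V_3(1^-,2^-,3^+)=\ab{12}^2\ ,\qquad V_3(1^+,2^+,3^-)=\frac{\beta_3^4}{\beta_1^2\beta_2^2}\,[12]^2\ .
\end{equation}
Factorization at $[12]=\ab{34}=0$ fixes the normalization of the four-point amplitude to be that of (\ref{V34}). With (\ref{PT}), this corresponds to $\gamma=-1$ in (\ref{klt}) for $n=3,4$.

\end{document}
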